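\documentclass{elsart}
\usepackage{latexsym}
\usepackage{amssymb}

\def\F{\mathbb F}
\def\Tr{\mathrm{Tr}}

\begin{document}

\begin{frontmatter}
\title{A short evaluation modulo 24 of Kloosterman sums on $GF(2^m)$, $m$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For even $m$, Moisio determined the Kloosterman sums $K(a)$ over $\F_{2^m}$
modulo 24 and counted the elements $a$ belonging to each residue. We give short
self-contained proofs of both results. The main step is that $K(a)$ is congruent
modulo 3 to the sum of $(-1)^{\Tr(c)}$ over the roots $c\in\F_{2^m}$ of
$x^4+x^3=a$. This follows from the orthogonality of additive characters and one
substitution. No curves, codes, Gauss sums, or counts of irreducible polynomials
are used.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $q=2^m$ with $m>2$, and let $\chi$ be the canonical additive character of the
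finite field $\F_q$. The Kloosterman sum of $a\in\F_q^*$ is
\[
  K(a)=\sum_{x\in\F_q^*}\chi(x+ax^{-1}).
\]
Lachaud and Wolfmann~\cite{La-Wo} found which integers occur as $K(a)$, and how
often. For an individual $a$ one has congruences. Helleseth and
Zinoviev~\cite{He-Zi} obtained $K(a)$ modulo 8 and $K(c^4+c^3)$ modulo 12 in their
study of Goethals codes (see also~\cite{Qi-Xi}). The residue modulo 24 was
determined for odd $m$ by Charpin, Helleseth, and Zinoviev~\cite{chz07}, and for
even $m$ by Moisio~\cite{Moisio09}. The even case is also treated in~\cite{chz09},
in connection with cubic sums and BCH codes. Other approaches to such congruences
use torsion points of elliptic curves~\cite{Lisonek} or Stickelberger's
theorem~\cite{gmm}.

The proof in~\cite{Moisio09} quotes three results. The first is the congruence
modulo 8. The second is a criterion for $3\mid K(a)$, proved in~\cite{Moisio08} by
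means of exponential sums over $\F_{q^3}$ and Carlitz's identity for
two-dimensional Kloosterman sums. The third, which decides between the residues
$1$ and $-1$ modulo 3, relates irreducible cubic polynomials to points on an
elliptic curve, and is proved in~\cite{Moisio08} with Gauss sums and the
Davenport--Hasse theorem. In the present paper the second and third are both
replaced by the congruence
\[
  K(a)\equiv\sum_{c\in\F_q,\ c^4+c^3=a}\chi(c)\pmod 3\qquad(m\textrm{ even}),
\]
whose proof takes a few lines, and the first is proved by pairing $x$ with
$ax^{-1}$. We also recover the value distribution modulo 24, without the
$L$-polynomial of the curve of genus 4 used in~\cite{Moisio09}.
Theorems~\ref{t:main}, \ref{t:dist0}, and~\ref{t:dist1} below are due to Moisio.
Our contribution is the shorter route to them, and in particular the direct proof
of the displayed congruence. No result of the papers cited is assumed in the
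proofs.

Section 2 contains the notation and the congruence modulo 8. The displayed
congruence is proved in Section 3, and the roots of $x^4+x^3=a$ are described in
Section 4. These are combined in Section 5 to give $K(a)$ modulo 24
(Theorem~\ref{t:main}). Section 6 gives the frequency of each residue
(Theorems~\ref{t:dist0} and~\ref{t:dist1}).

\section{Preliminaries}

From now on $m>2$ is even. Thus $8\mid q$, $q\equiv1\pmod3$, and
$\F_4\subseteq\F_q$. The traces from $\F_q$ to $\F_2$ and to $\F_4$ are
\[
  \Tr(x)=x+x^2+x^4+\cdots+x^{q/2},\qquad \Tr_2(x)=x+x^4+\cdots+x^{q/4},
\]
and $\chi(x)=(-1)^{\Tr(x)}$. We have $\Tr(x^2)=\Tr(x)$ and $\Tr(1)=0$. By
\emph{orthogonality} we mean the fact that $\sum_{t\in\F_q}\chi(tz)$ is $q$ for
$z=0$ and is $0$ for $z\ne0$. Every non-zero cube has three cube roots in $\F_q$,
so
\begin{equation}\label{e:cubes}
  \sum_{y\in\F_q}g(y^3)\equiv g(0)\pmod3
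\end{equation}
for every integer-valued function $g$ on $\F_q$.

The next congruence is that of Helleseth and Zinoviev. The counting formula in its
proof is standard (see e.g.~\cite{El-Sc}), and we claim no novelty for the
argument.

\begin{prop}\label{p:mod8}
Let $a\in\F_q^*$. Then $K(a)\equiv-1\pmod8$ if $\Tr(a)=0$, and
$K(a)\equiv3\pmod8$ if $\Tr(a)=1$.
\end{prop}

\begin{pf}
Let $T=\{x\in\F_q^*\mid \Tr(x)=\Tr(ax^{-1})=1\}$. By orthogonality,
\[
  4\cdot\#T=\sum_{x\in\F_q^*}(1-\chi(x))(1-\chi(ax^{-1}))=q+1+K(a).
\]
The involution $x\mapsto ax^{-1}$ of $\F_q^*$ preserves $T$. Its only fixed point
is $\sqrt a$, which lies in $T$ exactly when $\Tr(a)=1$. So $\#T$ is odd exactly
when $\Tr(a)=1$, and the claim follows because $8\mid q$.\qed
\end{pf}

\section{Kloosterman sums and the roots of a quartic}

For $a\in\F_q^*$ put
\[
  R(a)=\{c\in\F_q\mid c^4+c^3=a\}.
\]

\begin{thm}\label{t:key}
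For every $a\in\F_q^*$,
\[
  K(a)\equiv\sum_{c\in R(a)}\chi(c)\pmod3.
\]
\end{thm}

\begin{pf}
By orthogonality,
\[
  q\sum_{c\in R(a)}\chi(c)
  =\sum_{t\in\F_q}\chi(at)\sum_{c\in\F_q}\chi(c+t(c^4+c^3)),
\]
and the term $t=0$ vanishes. Write each $t\ne0$ uniquely as $t=s^{-2}$, and
substitute $c=s(y+1)$ in the inner sum. Then
\begin{eqnarray*}
  c+t(c^4+c^3)&=&s(y+1)+s^2(y^4+1)+s(y^3+y^2+y+1)\\
  &=&s^2+sy^3+sy^2+(sy^2)^2.
\end{eqnarray*}
The last two terms have the same trace, and hence
\begin{equation}\label{e:exact}
  q\sum_{c\in R(a)}\chi(c)
  =\sum_{s\in\F_q^*}\chi(s^2+as^{-2})\sum_{y\in\F_q}\chi(sy^3).
\end{equation}
The inner sum is $1$ modulo 3 by~(\ref{e:cubes}), and so is $q$. Since $s^2$ runs
through $\F_q^*$, the theorem follows.\qed
\end{pf}

\begin{rem}
Removing the linear part of a cubic sum by a translation is a classical device;
compare Carlitz~\cite{Carlitz}. The right side of~(\ref{e:exact}) is a linear
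combination of Kloosterman sums twisted by cubic characters. Such sums were related
to cubic exponential sums by Duke and Iwaniec~\cite{Du-Iw}, and links between
$K(a)$ itself and cubic sums are a theme of~\cite{chz07,chz09}. Here the cubic sums
need not be evaluated, since only their residue modulo 3 matters.
\end{rem}

\section{The equation $x^4+x^3=a$}

The root count below, and the idea of inverting the unknown, are
from~\cite[Section~4]{Moisio09}. The equality of the traces is obtained there from
the evaluation of $K(a)$; we prove it directly.

\begin{lem}\label{l:roots}
Let $a\in\F_q^*$. Then
\[
  \#R(a)=\left\{
  \begin{array}{ll}
  1&\quad\textrm{if $a$ is not a cube in $\F_q$,}\\
  4&\quad\textrm{if $a=b^3$ with $b\in\F_q$ and $\Tr_2(b)=0$,}\\
  0&\quad\textrm{if $a=b^3$ with $b\in\F_q$ and $\Tr_2(b)\ne0$,}
  \end{array}\right.
\]
and $\Tr$ is constant on $R(a)$.
\end{lem}

\begin{pf}
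With $x=c^{-1}$ the equation $c^4+c^3=a$ becomes $ax^4+x=1$. If $a$ is not a cube,
the additive map $x\mapsto ax^4+x$ has trivial kernel, so there is exactly one
solution. If $a=b^3$, put $y=bx$ to get $y^4+y=b$. The additive map
$y\mapsto y^4+y$ has kernel $\F_4$, so its image has $q/4$ elements. These are
zeros of the polynomial $\Tr_2$ of degree $q/4$, hence they are all of its zeros.
This gives the other two cases.

If $c$ and $c+e$ are distinct elements of $R(a)$, then adding their equations gives
$e^4=e^3+ce^2+c^2e$. Thus $e=1+c/e+(c/e)^2$, and $\Tr(e)=\Tr(1)=0$.\qed
\end{pf}

\section{The residue of $K(a)$ modulo 24, $m$ even}

\begin{thm}\label{t:main}
Let $a\in\F_q^*$.
\begin{enumerate}
\item If $a$ has a cube root $b\in\F_q$ with $\Tr_2(b)\ne0$, then $x^4+x^3=a$ has
no root in $\F_q$, and
\[
K(a)\equiv\left\{
\begin{array}{ll}
  15\pmod{24}&\quad\textrm{if $\Tr(a)=0$,}\\
  3\pmod{24}&\quad\textrm{if $\Tr(a)=1$.}
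\end{array}\right.
\]
\item In all other cases $x^4+x^3=a$ has a root in $\F_q$, and for any such
root $c$
\[
K(a)\equiv\left\{
\begin{array}{ll}
  7\pmod{24}&\quad\textrm{if $(\Tr(c),\Tr(c^3))=(0,0)$,}\\
  19\pmod{24}&\quad\textrm{if $(\Tr(c),\Tr(c^3))=(0,1)$,}\\
  11\pmod{24}&\quad\textrm{if $(\Tr(c),\Tr(c^3))=(1,0)$,}\\
  23\pmod{24}&\quad\textrm{if $(\Tr(c),\Tr(c^3))=(1,1)$.}
\end{array}\right.
\]
\end{enumerate}
\end{thm}

\begin{pf}
Apply Lemma~\ref{l:roots} and Theorem~\ref{t:key}. In the first case $R(a)$ is
empty, so $K(a)\equiv0\pmod3$. In the second case $R(a)$ consists of one or four
elements of equal trace, so $K(a)\equiv\chi(c)\pmod3$; moreover
$\Tr(a)=\Tr(c)+\Tr(c^3)$. Proposition~\ref{p:mod8} supplies the residue modulo 8,
and the Chinese remainder theorem gives the six values listed.\qed
\end{pf}

\section{The distribution of the residues modulo 24, $m$ even}

Let $N(k)$ be the number of $a\in\F_q^*$ with $K(a)\equiv k\pmod{24}$. We express
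these numbers through the three sums
\[
  A=\sum_{x\in\F_q}\chi(x^3),\qquad B=\sum_{x\in\F_q}\chi(x^9),\qquad
  C=\sum_{x\in\F_q}\chi(x^3+x).
\]
Their values are classical (see~\cite{Carlitz} and the references
in~\cite{Moisio09}). We include a proof, in which~(\ref{e:cubes}) determines the
signs.

\begin{lem}\label{l:sums}
We have $A=(-2)^{\frac m2+1}$ and
\[
  B=\left\{\begin{array}{ll}
    A&\ \textrm{if $3\nmid m$,}\\ 4A&\ \textrm{if $3\mid m$,}
  \end{array}\right.
  \qquad
  C=\left\{\begin{array}{ll}
    0&\ \textrm{if $4\nmid m$,}\\ (-1)^{\frac m4}A&\ \textrm{if $4\mid m$.}
  \end{array}\right.
\]
\end{lem}

\begin{pf}
Let $j\in\{1,3\}$, $d=\gcd(j,m)$, and $S=\sum_{x\in\F_q}\chi(x^{2^j+1})$. Note that
$\gcd(2j,m)=2d$. Writing the two variables in $S^2$ as $x$ and $x+z$, we get
\[
  S^2=\sum_{z\in\F_q}\chi(z^{2^j+1})\sum_{x\in\F_q}\chi(x^{2^j}(z+z^{2^{2j}}))
  =q\sum_{z\in\F_{2^{2d}}}\chi(z^{2^j+1}).
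\]
In the last sum $z^{2^j+1}$ equals its own $2^j$-th power, so it lies in
$\F_{2^d}$. It has trace $0$ because $m/d$ is even. Hence $S^2=2^{m+2d}$. Since
$S\equiv1\pmod3$ by~(\ref{e:cubes}), we have $S=(-2)^{\frac m2+d}$. This gives $A$
and $B$.

For any $w\in\F_q$ the substitution $x\mapsto x+w$ gives
\[
  C=\chi(w^3+w)\sum_{x\in\F_q}\chi(x^3+(w^4+w+1)x^2).
\]
If $4\nmid m$, take $w\in\F_4\setminus\F_2$. Then $\Tr(w^3+w)=\Tr(w)=1$, so $C=-C$.
If $4\mid m$, take $w\in\F_{16}$ with $w^4+w+1=0$, so that $C=\chi(w^3+w)A$. The
minimal polynomials of $w$ and $w^3$ over $\F_2$ are $x^4+x+1$ and
$x^4+x^3+x^2+x+1$. Thus the trace of $w^3+w$ from $\F_{16}$ to $\F_2$ is $1$, and
$\chi(w^3+w)=(-1)^{m/4}$.\qed
\end{pf}

\subsection{Case $x^4+x^3=a$ has no root in $\F_q$}

\begin{thm}\label{t:dist0}
We have $8N(3)=q-A+C$ and $8N(15)=q+A-C$. Explicitly:

\begin{center}
\begin{tabular}{c|c|c}
$m$ mod $8$ & $N(3)$ & $N(15)$\\
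\hline
$0$ & $2^{m-3}$ & $2^{m-3}$\\
$\pm2$ & $2^{m-3}-2^{\frac m2-2}$ & $2^{m-3}+2^{\frac m2-2}$\\
$4$ & $2^{m-3}+2^{\frac m2-1}$ & $2^{m-3}-2^{\frac m2-1}$
\end{tabular}
\end{center}
\end{thm}

\begin{pf}
The cube roots of $b^3\ne0$ are the elements $vb$ with $v\in\F_4^*$. Since
$\Tr(vb)$ is the trace of $v\Tr_2(b)$ from $\F_4$ to $\F_2$, the sum
$\sum_{v\in\F_4^*}(1-\chi(vb))$ is $4$ if $\Tr_2(b)\ne0$ and is $0$ otherwise. So
$\sum_{b^3=a}(1-\chi(b))$ is $4$ for the elements $a$ in the first case of
Theorem~\ref{t:main}, and is $0$ for all other $a\in\F_q$. Therefore
\begin{eqnarray}
  4(N(15)+N(3))&=&\sum_{b\in\F_q}(1-\chi(b))=q,\label{e:plus}\\
  4(N(15)-N(3))&=&\sum_{b\in\F_q}(1-\chi(b))\chi(b^3)=A-C.\label{e:minus}
\end{eqnarray}
This proves the formulas, and Lemma~\ref{l:sums} gives the table.\qed
\end{pf}

\subsection{Case $x^4+x^3=a$ has a root in $\F_q$}

We weight the roots as in~\cite[Section~6.1]{Moisio09}. Having treated the other
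case first, we do not need the sum of $\chi(x^9+x^3)$, which is evaluated there by
means of a curve of genus 4.

\begin{thm}\label{t:dist1}
We have
\[
\begin{array}{ll}
  16N(7)=3q+2A-B+C-16,\quad&16N(19)=3q-4A+B-C,\\
  16N(11)=3q+6A-B-C,&16N(23)=3q-4A+B+C.
\end{array}
\]
Explicitly, each of $N(7)+1$, $N(19)$, $N(11)$, $N(23)$ equals
$3\cdot2^{m-4}+n\cdot2^{\frac m2-3}$, where $n$ is read from the following table.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$m$ mod $24$ & $N(7)+1$ & $N(19)$ & $N(11)$ & $N(23)$\\
\hline
$0$ & $1$ & $1$ & $-1$ & $-1$\\
$\pm2,\pm10$ & $1$ & $-3$ & $5$ & $-3$\\
$\pm4$ & $0$ & $2$ & $-6$ & $4$\\
$\pm6$ & $-2$ & $0$ & $2$ & $0$\\
$\pm8$ & $-2$ & $4$ & $-4$ & $2$\\
$12$ & $3$ & $-1$ & $-3$ & $1$
\end{tabular}
\end{center}
\end{thm}

\begin{pf}
Let $W$ be the set of $a\in\F_q^*$ with $R(a)\ne\emptyset$, and choose
$c_a\in R(a)$ for each $a\in W$. The sets $R(a)$, $a\in W$, partition
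$\F_q\setminus\F_2$. Since $a=c^3(c+1)$ for $c\in R(a)$, Lemma~\ref{l:roots} shows
that the set containing $c$ has four elements if $c+1$ is a cube, and one element
otherwise. The elements $c$ of the first kind are the values $x^3+1$ with
$x\in\F_q\setminus\F_4$, each taken three times. Hence, if a function $h$ is
constant on every $R(a)$, then
\begin{equation}\label{e:weight}
  \sum_{a\in W}h(c_a)=\sum_{c\in\F_q\setminus\F_2}h(c)
  -\frac14\sum_{x\in\F_q\setminus\F_4}h(x^3+1).
\end{equation}
This applies to $h(c)=\chi(c)$, and to $h(c)=\chi(c^3)$, which equals
$\chi(a)\chi(c)$ on $R(a)$. For these two functions $h(x^3+1)$ is $\chi(x^3)$ and
$\chi(x^9+x^6+x^3+1)=\chi(x^9)$, respectively.

Now sum each of $1$, $\chi(a)$, $\chi(c_a)$, $\chi(c_a^3)$ over $a\in W$. By
Theorem~\ref{t:main}, using~(\ref{e:plus}) and~(\ref{e:minus}) for the first two
sums and~(\ref{e:weight}) for the last two, we obtain
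\begin{eqnarray*}
  N(7)+N(19)+N(11)+N(23)&=&q-1-q/4,\\
  N(7)-N(19)-N(11)+N(23)&=&-1-(A-C)/4,\\
  N(7)+N(19)-N(11)-N(23)&=&-2-(A-4)/4,\\
  N(7)-N(19)+N(11)-N(23)&=&A-2-(B-4)/4.
\end{eqnarray*}
Adding these equations with the signs that $N(k)$ has in them isolates $4N(k)$ and
gives the four formulas. The table follows from Lemma~\ref{l:sums}.\qed
\end{pf}

\begin{exmp}
For $m=6$ we have $(A,B,C)=(16,64,0)$, so the residues $3,7,11,15,19,23$ occur
$6,9,14,10,12,12$ times, as in~\cite{Moisio09}.

For $m=4$ we have $(A,B,C)=(-8,-8,8)$, and the frequencies are $4,2,0,0,4,5$. Since
$|K(a)|\le8$ by Weil's bound, $K(a)$ takes the values $3,7,-5,-1$ exactly $4,2,4,5$
times. This agrees with the known moments $\sum_{a\ne0}K(a)=1$ and
$\sum_{a\ne0}K(a)^2=q^2-q-1=239$.
\end{exmp}

\end{document}
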